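\documentclass{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLA}{Claim}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}

\title{Spanning weakly even trees with small degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tree in a graph $G$ is \emph{even} if its leaves lie on one side of its bipartition, and \emph{weakly even} if this holds for those leaves that have maximum degree in $G$.
Ai et al.\ proved that, apart from regular bipartite graphs, all connected graphs have spanning weakly even trees.
We show that if $G$ is $k$-edge-connected and $\kappa=\lceil k/2\rceil$, then the tree can be chosen so that each vertex $v$ has degree at most $\lceil (d_G(v)-1)/\kappa\rceil+5$ in it.
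For every $k$ this is best possible up to the additive constant.
We also show that every $r$-regular $r$-edge-connected nonbipartite graph has a spanning even tree of maximum degree at most $6$, and we give a Hall-type extension of the theorem of Ai et al.
\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are permitted.
For an independent set $I$ of a graph $G$, we write $N_G(I)$ for the set of vertices with a neighbor in $I$.
We follow the terminology of \cite{AEG+}.
Each tree $T$ comes with an ordered bipartition $(X,Y)$; the vertices of $X$ are \emph{type-$0$} and those of $Y$ are \emph{type-$1$}.
If the vertex $w$ has type $\lambda$, then $T$ is a \emph{$(w,\lambda)$-tree}.
A tree $T\subseteq G$ is \emph{even} if it has no type-$1$ leaf, and \emph{weakly even} if it has no type-$1$ leaf $v$ with $d_G(v)=\Delta(G)$.

In response to a question of Saito, Jackson and Yoshimoto \cite{JY} found spanning even trees in connected regular nonbipartite graphs that have a $2$-factor.
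Ai, Gao, Liu, and Yue \cite{AGLY} removed the need for a $2$-factor.
The following more general result, also conjectured in \cite{JY}, is due to Ai, Ellingham, Gao, Huang, Liu, Shan, \v{S}pacapan, and Yue.

\begin{THM}[\cite{AEG+}]\label{thm:old}
If a connected graph $G$ is not regular bipartite, then it has a spanning weakly even $(w,\lambda)$-tree for all $w\in V(G)$ and $\lambda\in\{0,1\}$.
\end{THM}

In general it is NP-complete to decide whether a graph has a spanning even tree \cite{HKK+}, although the bipartite case can be solved in polynomial time \cite{HW}.

Theorem \ref{thm:old} gives no upper bound on the degrees in the tree.
For spanning trees with no parity requirement, edge-connectivity provides such a bound.
The next result is Hasanvand's refinement of theorems of Liu and Xu \cite{LX} and of Ellingham, Nam, and Voss \cite{ENV}.

\begin{THM}[\cite{Has}]\label{thm:plain}
Every $k$-edge-connected graph $G$ has a spanning tree $T$ with $d_T(v)\le\lceil (d_G(v)-2)/k\rceil+2$ for all $v\in V(G)$.
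\end{THM}

Our main result controls the degrees and the types of the leaves simultaneously.
Theorem \ref{thm:old} is the case $k=1$.

\begin{THM}\label{thm:main}
Let $k\ge1$ and $\kappa=\lceil k/2\rceil$.
Suppose that $G$ is $k$-edge-connected and not regular bipartite, and let $w\in V(G)$ and $\lambda\in\{0,1\}$.
Then there is a spanning weakly even $(w,\lambda)$-tree $T$ of $G$ such that
$$d_T(v)\le\left\lceil\frac{d_G(v)-1}{\kappa}\right\rceil+5\qquad\text{for all }v\in V(G).$$
If some matching of $G$ covers all vertices of maximum degree, then $5$ can be replaced by $4$.
\end{THM}

The denominator here is about half of the one in Theorem \ref{thm:plain}.
This loss is unavoidable for every $k$, even for simple regular graphs and with no prescribed type.

\begin{THM}\label{thm:sharp}
Let $\kappa\ge1$ and $r\ge\max\{3,2\kappa\}$.
There is a simple $r$-regular $2\kappa$-edge-connected nonbipartite graph in which every spanning even tree has maximum degree at least $\lfloor r/\kappa\rfloor$.
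\end{THM}

Thus the coefficient $1/\lceil k/2\rceil$ in Theorem \ref{thm:main} is optimal.
We do not determine the optimal additive constant.
It lies between $2$ and $5$, because $K_4$ is $3$-edge-connected and its only spanning even trees are stars.

For regular graphs with the largest possible edge-connectivity, the bound does not depend on the degree.

\begin{COR}\label{cor:six}
Every $r$-regular $r$-edge-connected nonbipartite graph $G$ has a spanning even tree of maximum degree at most $6$.
\end{COR}

\begin{proof}
Put $k=r$, so that $\lceil r/\kappa\rceil\le 2$.
If $Z\subseteq V(G)$ is nonempty, then each component of $G-Z$ sends at least $r$ edges to $Z$, so there are at most $|Z|$ components.
If $|V(G)|$ is even, Tutte's $1$-factor theorem therefore gives a perfect matching, and we apply the last part of Theorem \ref{thm:main}.

Suppose that $|V(G)|$ is odd, and fix a vertex $w$.
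For $Z\subseteq V(G-w)$, the number of odd components of $G-w-Z$ is at most $|Z|+1$ and has the parity of $|Z|$.
By Tutte's theorem, $G-w$ has a perfect matching $M$.
Form $G'$ by duplicating each edge of $M$.
Then $w$ has degree $r$ in $G'$, while all other vertices have degree $r+1$ and are covered by $M$.
By Theorem \ref{thm:main}, $G'$ has a spanning weakly even $(w,0)$-tree of maximum degree at most $\lceil r/\kappa\rceil+4\le 6$.
This tree is even, and we may replace any new edges in it by the original ones.
\end{proof}

To prove Theorem \ref{thm:main} we pass to a spanning subgraph with small degrees.
The vertices of maximum degree in $G$ need not have maximum degree in this subgraph, so we use an extension of Theorem \ref{thm:old} that refers only to neighborhoods.
For an independent set $I$, let $G_I$ be the subgraph with vertex set $I\cup N_G(I)$ whose edges are all the edges incident with $I$.
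We call $I$ \emph{linked} if it is nonempty and $G_I$ is connected.

\begin{THM}\label{thm:hall}
Let $G$ be a connected graph with at least two vertices, $S\subseteq V(G)$, and $f:S\to\{2,3,\dots\}$.
The following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item $|N_G(I)|>\sum_{v\in I}(f(v)-1)$ for every nonempty independent set $I\subseteq S$.
\item For every linked set $Z$ there is a spanning tree $T$, with ordered bipartition $(X,Y)$, such that $Z\subseteq Y$, the set $Y$ is independent in $G$, and $d_T(y)\ge f(y)$ for all $y\in Y\cap S$.
\end{enumerate}
\end{THM}

Every single vertex forms a linked set.
So in (b) we can make $w$ type-$1$ by taking $Z=\{w\}$, and type-$0$ by letting $Z$ consist of a neighbor of $w$.
If $G$ is not regular bipartite, $S$ is the set of vertices of maximum degree and $f\equiv2$, then (a) holds by counting edges \cite[Lemma 7]{AEG+}.
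This gives a short proof of Theorem \ref{thm:old}, with the further property that the type-$1$ vertices are independent in $G$.
When $S=V(G)$ and $f\equiv2$, condition (a) is Berge's criterion \cite{Ber} for a connected nonbipartite graph to become regular on adding parallel edges.
In that case the existence of some spanning even tree can also be deduced from Theorem \ref{thm:old}.

Larger values of $f$ give a lower bound on the degree of every type-$1$ vertex.
Let $\mu(v)$ be the sum of $1/d_G(u)$ over all edges $vu$ incident with $v$.
Note that $\mu(v)\ge1$ whenever no neighbor of $v$ has larger degree than $v$.

\begin{COR}\label{cor:mu}
Let $G$ be connected and nonbipartite, $w\in V(G)$ and $\lambda\in\{0,1\}$.
Then some spanning $(w,\lambda)$-tree $T$ satisfies $d_T(y)>\mu(y)$ for all type-$1$ vertices $y$.
\end{COR}

\begin{proof}
If $I$ is a nonempty independent set, then $\sum_{v\in I}\mu(v)\le|N_G(I)|$.
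Equality would mean that every edge incident with $N_G(I)$ has an end in $I$, making $G$ bipartite.
Hence Theorem \ref{thm:hall} applies with $S=\{v:\mu(v)\ge1\}$ and $f=\lfloor\mu\rfloor+1$.
For $y\notin S$ we have $d_T(y)\ge1>\mu(y)$.
\end{proof}

\section{Proof of Theorem \ref{thm:hall}}

We use the following theorem of Frank and Gy\'arf\'as, and of Kaneko and Yoshimoto.
The case $f\equiv2$ goes back to Lov\'asz \cite{Lov}.
Parallel edges have no effect on the statement.

\begin{THM}[\cite{FG,KY}]\label{thm:bip}
Let $H$ be a connected bipartite graph with parts $X$ and $Y$, and let $f:Y\to\{2,3,\dots\}$.
Then $H$ has a spanning tree $T$ with $d_T(y)\ge f(y)$ for all $y\in Y$ if and only if $|N_H(I)|>\sum_{y\in I}(f(y)-1)$ for every nonempty $I\subseteq Y$.
\end{THM}

The idea is to choose the bipartition before choosing any edges.
The type-$1$ vertices will form an independent set that is a weakly connected dominating set in the sense of \cite{DGH+}; the greedy construction of such a set is well known.

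\begin{proof}[Proof of Theorem \ref{thm:hall}]
Assume (a), let $Z$ be linked, and let $Y$ be a maximal linked set containing $Z$.
If $Y\cup N_G(Y)\ne V(G)$, then some vertex $v$ outside this set has a neighbor in it, necessarily in $N_G(Y)$.
But then $Y\cup\{v\}$ is linked.
Hence $G_Y$ is a connected spanning subgraph of $G$, with bipartition $(V(G)\setminus Y,Y)$.

Every subset of $Y\cap S$ is independent, and has the same neighbors in $G_{Y\cap S}$ as in $G$.
So Theorem \ref{thm:bip} applies to each component of $G_{Y\cap S}$.
The resulting trees form a forest in $G_Y$ in which each $y\in Y\cap S$ has degree at least $f(y)$.
Any spanning tree of $G_Y$ containing this forest satisfies (b).

Now assume (b), and let $I\subseteq S$ be nonempty and independent.
The components of $G_I$ divide $I$ into linked sets with disjoint neighborhoods, so we may suppose that $I$ is linked.
Take $T$ as in (b) with $Z=I$.
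The edges of $T$ incident with $I$ form a forest in $G_I$.
Therefore $\sum_{v\in I}f(v)\le|I|+|N_G(I)|-1$, which is (a).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first need a lemma on digraphs, in which loops and parallel arcs are allowed.
An arc \emph{enters} a set $U$ if its head is in $U$ and its tail is not.
An \emph{out-branching} is a spanning tree whose arcs are directed away from a root.
Out-branchings with small out-degrees in highly connected digraphs were studied by Bang-Jensen, Thomass\'e, and Yeo \cite{BTY}.
The lemma is a variant of the rounding theorem of Bansal, Khandekar, and Nagarajan \cite{BKN}, and its proof is their iterative relaxation argument.
We give the details because we need a prescribed path and a set of arcs that are not counted.

\begin{LEM}\label{lem:round}
Let $P$ be a directed path in a digraph $D$, let $F_0\subseteq E(D)$, and let $\kappa\ge1$.
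Suppose that at least $\kappa$ arcs enter each nonempty subset of $V(D)\setminus V(P)$.
Let $a(v)$ be the number of arcs outside $F_0$ with tail $v$.
Then $D$ has an out-branching, rooted at the first vertex of $P$, in which each vertex $v$ is the tail of at most $\lceil a(v)/\kappa\rceil+2$ arcs outside $F_0$.
\end{LEM}

\begin{proof}
Put $R=V(P)$ and $b(v)=\lceil a(v)/\kappa\rceil$.
Let $c(v)=1$ for $v\in R$, and $c(v)=2$ otherwise.
For $F\subseteq E(D)$, let $\UU(F)$ be the family of nonempty subsets of $V(D)\setminus R$ that no arc of $F$ enters.
Consider triples $(F,Q,x)$, where $F\supseteq F_0$ and $Q$ are disjoint sets of arcs and $x\in\mathbb{R}^Q$ is a vector of nonnegative weights.
Call such a triple \emph{feasible} if
\begin{enumerate}[label=\rm(\roman*)]\setlength{\itemsep}{0pt}
\item for each $U\in\UU(F)$, the arcs of $Q$ entering $U$ have total weight at least $1$;
\item for each vertex $v$, the arcs of $Q$ with tail $v$ have total weight at most $b(v)$; and
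\item each vertex $v$ is the tail of at most $b(v)+c(v)$ arcs of $F\setminus F_0$, and of none if it is the tail of an arc of $Q$.
\end{enumerate}
The triple with $F=F_0$, $Q=E(D)\setminus F_0$ and $x\equiv1/\kappa$ is feasible.
Choose a feasible triple with $|Q|$ as small as possible.

If $Q=\emptyset$, then $\UU(F)=\emptyset$ by (i).
Starting with $P$, we can therefore build an out-branching by repeatedly adding an arc of $F$ that enters the set of vertices not yet reached.
It has the required out-degrees by (iii), since $P$ contributes at most one arc with a given tail in $R$.

So suppose that $Q\ne\emptyset$.
With $F$ and $Q$ fixed, the nonnegative vectors satisfying (i) and (ii) form a polytope, and we may assume that $x$ is one of its extreme points.
All entries of $x$ are positive, because an arc of weight $0$ could be deleted from $Q$.
Let $W$ be the set of tails of arcs of $Q$, and put $m=|W\setminus R|$.
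Each $v\in W$ is the tail of at least $b(v)+c(v)+1$ arcs of $Q$, since otherwise moving all these arcs from $Q$ to $F$ would preserve feasibility.
Writing $x(Q)$ for the total weight and using (ii), we obtain
\begin{equation}\label{eq:lower}
|Q|\ge x(Q)+|W|+|W\cap R|+2m.
\end{equation}

Let $\chi_U\in\mathbb{R}^Q$ be the incidence vector of the arcs of $Q$ entering $U$.
Call $U\in\UU(F)$ \emph{tight} if $x\cdot\chi_U=1$.
Suppose that $U$ and $L$ are intersecting tight sets.
Then $U\cap L$ and $U\cup L$ belong to $\UU(F)$, and $\chi_U+\chi_L\ge\chi_{U\cap L}+\chi_{U\cup L}$ in each coordinate.
By (i) and the positivity of $x$, both $U\cap L$ and $U\cup L$ are tight and
\begin{equation}\label{eq:uncross}
\chi_U+\chi_L=\chi_{U\cap L}+\chi_{U\cup L}.
\end{equation}

Say that two sets \emph{cross} if they intersect and neither contains the other, and that a family is \emph{laminar} if no two of its members cross.
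Let $\LL'$ be a maximal laminar family of tight sets.
The vectors of its members span the vectors of all tight sets.
Indeed, otherwise choose a tight set $U$ with $\chi_U$ outside this span, crossing as few members of $\LL'$ as possible.
By maximality, $U$ crosses some $L\in\LL'$.
Since $\LL'$ is laminar, any member that crosses $U\cap L$ or $U\cup L$ also crosses $U$, while $L$ crosses neither of these two sets.
Thus $\chi_{U\cap L}$ and $\chi_{U\cup L}$ lie in the span, contradicting \eqref{eq:uncross}.
Choose $\LL\subseteq\LL'$ so that the vectors $\chi_U$, $U\in\LL$, form a basis of this span.
As $x$ is an extreme point with no zero entry, the constraints in (i) and (ii) that hold with equality have rank $|Q|$.
Hence $|Q|\le|\LL|+|W|$.

The minimal members of $\LL$ are disjoint and tight, so there are at most $x(Q)$ of them.
Suppose that $U\subsetneq L$ are members of $\LL$ with $U\cap W=L\cap W$.
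Then every arc of $Q$ entering $U$ also enters $L$.
Both sets are tight and $x$ is positive, so $\chi_U=\chi_L$, which is impossible.
It follows that the nonminimal members of $\LL$ meet $W\setminus R$ in distinct nonempty sets.
These sets form a laminar family on $m$ points, so there are at most $\max\{0,2m-1\}$ of them.
Therefore
$$|Q|\le x(Q)+|W|+\max\{0,2m-1\}.$$
Since $W\ne\emptyset$, this contradicts \eqref{eq:lower}.
\end{proof}

We will use Lemma \ref{lem:round} to find a spanning tree in a bipartite graph containing two copies of each vertex of $G$.
The image of this tree in $G$ will have small degrees and satisfy condition (a) of Theorem \ref{thm:hall}.
The regularization by edges joining the two copies of a vertex is similar to the one in \cite[Claim 1]{AEG+}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Delta=\Delta(G)$, and note that $G$ has at least three vertices.
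Define a graph $B$ with two vertices $v^0,v^1$ for each $v\in V(G)$.
Each edge $uv$ of $G$ gives two edges $u^0v^1$ and $u^1v^0$ of $B$, called its \emph{lifts}.
In addition, $v^0$ and $v^1$ are joined by $\Delta-d_G(v)$ \emph{vertical} edges.
Then $B$ is bipartite and $\Delta$-regular, so it has a perfect matching $M$.
If $G$ has a matching $M_0$ covering all vertices of degree $\Delta$, we let $M$ consist of both lifts of each edge of $M_0$, together with one vertical edge for each vertex not covered by $M_0$.

The graph $B$ is connected.
Indeed, since paths in $G$ lift to paths in $B$, it is enough to find one $v$ for which $v^0$ and $v^1$ lie in the same component.
If $G$ is not regular there is a vertical edge.
If $G$ is not bipartite, an odd cycle through a vertex $v$ lifts to a path from $v^0$ to $v^1$.

If $\lambda=0$, put $s=w$.
If $\lambda=1$, let $s$ be the vertex for which $w^0s^1\in M$.

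\begin{CLA}\label{cla:cover}
There is a spanning tree $T_B$ of $B$, containing $M$, such that
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item $s^1$ has degree $1$ in $T_B$, and $v^1$ has degree $2$ in $T_B$ for all $v\ne s$; and
\item for each $v\in V(G)$, at most $\lceil (d_G(v)-1)/\kappa\rceil+3$ nonvertical edges of $T_B$ are incident with $v^0$.
\end{enumerate}
\end{CLA}

\begin{proof}
Form a digraph $D$ with vertex set $M$ as follows.
Each edge $u^0v^1$ of $B-M$, vertical or not, gives an arc from the edge of $M$ covering $u^0$ to the edge of $M$ covering $v^1$.
All in-degrees and out-degrees in $D$ equal $\Delta-1$, so equally many arcs enter and leave any set of vertices.
Since $B$ is connected, $D$ is therefore strongly connected.
Let $P$ be a directed path in $D$, possibly a single vertex, from the edge covering $s^1$ to the edge covering $s^0$.

Let $U$ be a nonempty subset of $V(D)\setminus V(P)$, and let $Z$ be the set of $v\in V(G)$ such that $U$ covers at least one of $v^0,v^1$.
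Then $Z\ne\emptyset$ and $s\notin Z$, so at least $k$ edges of $G$ have exactly one end in $Z$.
Each of them has a lift with exactly one end covered by $U$.
Such a lift is not in $M$, and it gives an arc that enters or leaves $U$.
Hence at least $\lceil k/2\rceil=\kappa$ arcs enter $U$.

Apply Lemma \ref{lem:round}, with $F_0$ the set of arcs given by vertical edges.
Let $T_B$ consist of $M$ and the edges corresponding to the arcs of the out-branching.
Then $T_B$ is a spanning tree of $B$.
In the out-branching the root has in-degree $0$ and all other vertices have in-degree $1$, which gives (a).

For (b), let $e$ be the edge of $M$ covering $v^0$.
If $e$ is not vertical, then $a(e)=d_G(v)-1$, and counting $e$ itself gives the stated bound.
If $e$ is vertical, then $a(e)=d_G(v)$, and the number of edges in question is at most $\lceil d_G(v)/\kappa\rceil+2\le\lceil (d_G(v)-1)/\kappa\rceil+3$.
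\end{proof}

Let $H$ be the spanning subgraph of $G$ formed by the edges that have at least one lift in $T_B$.
It is connected, because $T_B$ is connected.
Every edge of $H$ at $v$ has a lift in $T_B$ at $v^0$ or $v^1$, so Claim \ref{cla:cover} gives
$$d_H(v)\le\left\lceil\frac{d_G(v)-1}{\kappa}\right\rceil+3+2.$$
If $M$ was obtained from $M_0$, this improves by $1$ at every vertex $v$.
For if $M_0$ covers $v$, then we have counted both lifts of an edge of $M_0$, and otherwise we have counted a vertical edge at $v^1$.
Thus every spanning tree of $H$ satisfies the degree bounds in the theorem.

Let $S$ be the set of vertices $v\ne s$ with $d_G(v)=\Delta$.

\begin{CLA}\label{cla:surplus}
If $I\subseteq S$ is nonempty and independent in $H$, then $|N_H(I)|>|I|$.
\end{CLA}

\begin{proof}
By Claim \ref{cla:cover}(a), exactly $2|I|$ edges of $T_B$ are incident with $\{v^1:v\in I\}$.
None of them is vertical, so their other ends lie in $\{u^0:u\in N_H(I)\}$.
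These edges form a forest, and hence $2|I|\le|I|+|N_H(I)|-1$.
\end{proof}

By Claim \ref{cla:surplus}, we may apply Theorem \ref{thm:hall} to $H$ and $S$ with $f\equiv2$.
We obtain a spanning $(w,\lambda)$-tree $T$ of $H$ that has no type-$1$ leaf in $S$, and whose type-$1$ vertices are independent in $H$.
Only $s$ remains to be checked.
If $\lambda=0$, then $s=w$ is type-$0$.
If $\lambda=1$ and $s\ne w$, then $s$ is adjacent in $H$ to the type-$1$ vertex $w$, so again $s$ is type-$0$.
If $\lambda=1$ and $s=w$, then $w^0s^1$ is a vertical edge, so $d_G(s)<\Delta$.
In each case $T$ is weakly even in $G$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

Let $K$ be $K_{r,r}$ or $K_{r+1}$; both are $r$-regular and $r$-edge-connected.
Given vertices $u,v$ outside $K$, we form an \emph{$m$-link} between $u$ and $v$ with \emph{core} $K$ by deleting a matching $p_1q_1,\dots,p_mq_m$ from $K$ and adding all edges $up_i$ and $vq_i$.
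When $K=K_{r,r}$ we take $p_1,\dots,p_m$ in the same part.
In that case the link is a bipartite graph with $u$ and $v$ in opposite parts, and we call it \emph{ordinary}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $b=\lfloor r/\kappa\rfloor\ge2$, and write $r-\kappa=m_1+\dots+m_{b-1}$ with integers $m_j\ge\kappa$.
Take vertices $h_1,\dots,h_8$, called \emph{hubs}, with indices modulo $8$.
Construct $G$ by adding the following links, with disjoint cores.
For odd $i$, join $h_i$ and $h_{i+1}$ by an ordinary $m_j$-link for each $j\in\{1,\dots,b-1\}$.
For $i\in\{2,4,6\}$, join them by one ordinary $\kappa$-link.
Finally, join $h_8$ and $h_1$ by a $\kappa$-link with core $K_{r+1}$.

The graph $G$ is simple and $r$-regular.
Since $r\ge3$ and the matching deleted from $K_{r+1}$ is not perfect, $G$ contains a triangle.
Every $m$-link that we used has $\kappa\le m\le r-\kappa$.

\begin{CLA}
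The graph $G$ is $2\kappa$-edge-connected.
\end{CLA}

\begin{proof}
Let $Z$ be a nonempty proper subset of $V(G)$.
Suppose first that $Z$ contains some but not all hubs.
For at least two indices $i$, exactly one of $h_i,h_{i+1}$ is in $Z$.
Consider an $m$-link between such a pair.
If $Z$ contains some but not all vertices of its core, then the link contributes at least $r-m$ edges to the cut, and otherwise it contributes $m$.
So the cut has at least $2\kappa$ edges.

By taking complements, we may now assume that $Z$ contains no hub.
Then $Z$ meets the core $K$ of some $m$-link.
If $V(K)\subseteq Z$, this link contributes $2m\ge2\kappa$ edges to the cut.
Otherwise, at least $r\ge2\kappa$ edges of $K$ have exactly one end in $Z$.
Each of these is either present in $G$ or has been replaced by an edge from its end in $Z$ to a hub.
\end{proof}

Let $T$ be a spanning even tree of $G$.
Call $i$ \emph{used} if $T$ contains a path from $h_i$ to $h_{i+1}$ inside a single link.
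Since $T$ is connected, at most one index is unused.
So either all of $1,2,3$ or all of $5,6,7$ are used.
For a used index $i\ne8$, the hubs $h_i$ and $h_{i+1}$ have opposite types.
Hence there is $i\in\{2,3,6,7\}$ such that $h_i$ is type-$0$ and both $h_{i-1}$ and $h_{i+1}$ are type-$1$.

There are $b$ links at $h_i$, all of them ordinary.
Let $L$ be one of these, let $h$ be its other hub, and let $A$ be the part of its core that contains neighbors of $h_i$.
Each vertex of $A$ is joined to $h_i$ or $h$ by a path in $T\cap L$.
Such a path has odd length if it ends at $h_i$, and even length if it ends at $h$.
Thus all vertices of $A$ are type-$1$, and so none is a leaf of $T$.
It follows that at least $2r$ edges of $T$ are incident with $A$.
At most $2r-1$ of them lie in the core, which has $2r$ vertices, so one of them is incident with $h_i$.
As this holds for each of the $b$ links, $d_T(h_i)\ge b$.
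\end{proof}

\begin{thebibliography}{99}

\bibitem{AEG+}
J.~Ai, M.~N. Ellingham, Z.~Gao, Y.~Huang, X.~Liu, S.~Shan, S.~\v{S}pacapan, and J.~Yue.
\newblock Spanning weakly even trees of graphs, 2024.
\newblock \href{https://arxiv.org/abs/2409.15522}{\texttt{arXiv:2409.15522}}.

\bibitem{AGLY}
J.~Ai, Z.~Gao, X.~Liu, and J.~Yue.
\newblock A short note on spanning even trees, 2024.
\newblock \href{https://arxiv.org/abs/2408.07056}{\texttt{arXiv:2408.07056}}.

\bibitem{BTY}
J.~Bang-Jensen, S.~Thomass\'e, and A.~Yeo.
\newblock Small degree out-branchings.
\newblock {\em J. Graph Theory}, 42:297--307, 2003.

\bibitem{BKN}
N.~Bansal, R.~Khandekar, and V.~Nagarajan.
\newblock Additive guarantees for degree-bounded directed network design.
\newblock {\em SIAM J. Comput.}, 39:1413--1431, 2009.

\bibitem{Ber}
C.~Berge.
\newblock Regularisable graphs {I}.
\newblock {\em Discrete Math.}, 23:85--89, 1978.

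\bibitem{DGH+}
J.~E. Dunbar, J.~W. Grossman, J.~H. Hattingh, S.~T. Hedetniemi, and A.~A. McRae.
\newblock On weakly connected domination in graphs.
\newblock {\em Discrete Math.}, 167/168:261--269, 1997.

\bibitem{ENV}
M.~N. Ellingham, Y.~Nam, and H.-J. Voss.
\newblock Connected $(g,f)$-factors.
\newblock {\em J. Graph Theory}, 39:62--75, 2002.

\bibitem{FG}
A.~Frank and A.~Gy\'arf\'as.
\newblock How to orient the edges of a graph?
\newblock In {\em Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, pages 353--364. North-Holland, 1978.

\bibitem{HKK+}
T.~Hanaka, Y.~Kobayashi, K.~Kurita, Y.~Matsui, A.~Nagao, H.~Ono, and K.~Seto.
\newblock On the complexity of finding a spanning even tree in a graph, 2024.
\newblock \href{https://arxiv.org/abs/2412.17307}{\texttt{arXiv:2412.17307}}.

\bibitem{Has}
M.~Hasanvand.
\newblock Spanning trees and spanning {E}ulerian subgraphs with small degrees.
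\newblock {\em Discrete Math.}, 338:1317--1321, 2015.

\bibitem{HW}
D.~G. Hoffman and M.~Walsh.
\newblock Even spanning trees in bipartite graphs.
\newblock {\em Australas. J. Combin.}, 35, 2006.

\bibitem{JY}
B.~Jackson and K.~Yoshimoto.
\newblock Spanning even trees of graphs.
\newblock {\em J. Graph Theory}, 107(1):95--106, 2024.

\bibitem{KY}
A.~Kaneko and K.~Yoshimoto.
\newblock On spanning trees with restricted degrees.
\newblock {\em Inform. Process. Lett.}, 73:163--165, 2000.

\bibitem{LX}
Z.~Liu and B.~Xu.
\newblock On low bound of degree sequences of spanning trees in $k$-edge-connected graphs.
\newblock {\em J. Graph Theory}, 28:87--95, 1998.

\bibitem{Lov}
L.~Lov\'asz.
\newblock A generalization of {K}\H{o}nig's theorem.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 21:443--446, 1970.

\end{thebibliography}

\end{document}
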